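\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Hyp}{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathfrak M}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\T}{\mathfrak T}
\newcommand{\Ad}{\operatorname{Ad}}
\begin{document}
\title[Strongly Anharmonic Oscillator]{Return to Equilibrium for a Strongly Anharmonic Oscillator in a Heat Bath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider a quantum particle in a confining polynomial potential, for instance a quartic double well, with dipole coupling to a bosonic heat bath. No parameter is assumed to be small. At every positive temperature and every nonzero coupling the system is isomorphic to the free Bose gas. If the form factor has a polynomial lower bound, a dense set of states returns to equilibrium at a stretched exponential rate, uniformly over all observables of the particle. The exponent is explicit. The rate follows from a weak Poincar\'e inequality for the incoming and outgoing bosons.
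\end{abstract}
\maketitle

\section{Introduction}

A particle held in a potential well and in contact with an infinite Bose gas at inverse temperature $\beta$ should relax to the equilibrium state of the coupled system. One expects this for any shape of the well and any strength of the coupling. We prove it, with a rate, for polynomial wells of any degree.

Our starting point is the work of K\"onenberg \cite{K}. He adds to the harmonic potential the Fourier transform $V$ of a measure. For small coupling $\lambda$ he shows that the system is mixing and that analytic states relax exponentially fast. The moments of order $0$ and $2$ of the measure must be small compared with the decay rate of the harmonic system, which is of order $\lambda^2$. Thus $V$ is bounded and small. The method, a summation of Dyson's series for all times, goes back to Maassen \cite{Ma}; see also \cite{Sp,FL}. Maassen and Botvich \cite{MB} sharpened it and obtained an isomorphism with the harmonic system. They point out that it does not reach nonconvex wells. The Liouvillean approach \cite{JP,BFS} and the expansion of \cite{DK} require weak coupling, and the spin-boson result of \cite{KMS} requires small tunneling. For a classical particle, mixing without a smallness condition was proved in \cite{JP2}.

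We allow $V=P+V_0$, where $P$ is zero or a confining polynomial of degree $m\ge4$, and $V_0$ is bounded with two bounded derivatives. Theorem \ref{iso} states that for all $\beta>0$ and $\lambda\ne0$ the M\o ller morphisms are isomorphisms. This contains the mixing statement of \cite{K} and removes all its smallness conditions. Our main result is Theorem \ref{rate}. If $\hat\rho(s)\ge c(1+|s|)^{-b}$, then
\[
|\mu(\alpha_t(A))-\omega(A)|\le C_\mu\|A\|\,e^{-t^{\kappa}},\qquad \kappa=\frac1{9(m+2b+5)},
\]
for a norm dense set of states $\mu$ and all bounded observables $A$ of the particle. We know of no earlier rate of convergence in this model for a potential that grows faster than quadratically.

The quantitative result has two limitations. First, the rate is not exponential, so for small $V$ the rate of \cite{K} is better. We do not expect an exponential rate for $m\ge4$. In a quartic well, Fermi's golden rule gives the level of energy $E$ a width of order $E^{3/4}\hat\rho(E^{1/4})^2$, which tends to zero. This is only a heuristic: we prove no lower bound, and $\kappa$ is surely not optimal. Second, our dense set of states is built on the interacting equilibrium and differs from the one in \cite{K}. For the latter we obtain convergence without a rate.

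The proof of Theorem \ref{iso} shows that a suitable incoming wave switches off $V$ for a long time, during which the particle forgets its past. This is modeled on the relation between asymptotic completeness and synchronizing words for quantum Markov chains \cite{KM,GHK}. To construct the wave we generate dilations from quadratic potentials, an idea of Beauchard and Pozzoli \cite{BP}. For Theorem \ref{rate} we average an observable over the bosons that arrive after a given time, and move this time backwards. The norm can then stop decreasing only if the particle neither absorbs nor emits. A sum rule excludes this at high energy, and compactness excludes it at bounded energy. The passage from such an inequality to a subexponential rate follows the pattern of \cite{RW}.

\subsection{Organization of the Paper}
The next subsection defines the model. Section \ref{S2} proves the isomorphism, and Section \ref{S3} uses it to prove the rate. The results that we quote are collected in the appendix.

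\subsection{Notation and Definitions}
The formal Hamiltonian is that of \cite{K},
\[
\tfrac12(p^2+q^2)+V(q)+H_f+\lambda q\,\Phi(|k|^{-1/2}\hat\rho)+\tfrac12\lambda^2\||k|^{-1}\hat\rho\|^2q^2 .
\]
Throughout, $\beta>0$ and $\lambda\neq0$ are arbitrary and fixed. The letters $C,c$ denote positive constants that may change. The first hypothesis is taken from \cite{K}.

\begin{Hyp}\label{H1}
The form factor $\hat\rho$ is strictly positive and rotation invariant on $\R^3$. As a function of the radius it extends to an even function, analytic for $|\operatorname{Im}s|\le2\pi/\beta$, and $\int|\hat\rho(s+i\eta)|^2(1+|s|^3)\,ds$ is bounded for $|\eta|\le 2\pi/\beta$.
\end{Hyp}
\begin{Hyp}\label{H2}
$V=P+V_0$, where $V_0\in C^2(\R,\R)$ and $V_0,V_0',V_0''$ are bounded. Either $P$ is a real polynomial of even degree $m\ge4$ with positive leading coefficient, or $P=0$ and $m=0$.
\end{Hyp}
\begin{Hyp}\label{H3}
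If $P\ne0$, then $\hat\rho(s)\ge c(1+|s|)^{-b}$ for real $s$ and some $b>0$. If $P=0$ we put $b=0$.
\end{Hyp}
An example is $\hat\rho(s)=(s^2+s_*^2)^{-b/2}$ with $b>2$ and $s_*>2\pi/\beta$. Hypothesis \ref{H3} is used only in Section \ref{S3}.

Only the rotation invariant modes of the gas interact with the particle. The others form a freely evolving tensor factor, which we omit. We use the one-dimensional form of the Araki--Woods representation \cite{JP}. Put $\hat F(s)=\int e^{isx}F(x)\,dx$ and $F_t=F(\cdot-t)$. A function of $s$ is also read as a Fourier multiplier. Let $\K$ be the Fock space over $L^2(\R)$, with vacuum $\Omega_0$ and number operator $N$. For $F\in H^{1/2}(\R)$ set
\[
\Phi(F)=a^*(\varpi^{1/2}F)+a(\varpi^{1/2}\bar F),\qquad \varpi(s)=\frac s{1-e^{-\beta s}} .
\]
Then $[\Phi(F),\Phi(\tilde F)]=i\sigma(F,\tilde F)$ with $\sigma(F,\tilde F)=\int F\tilde F'$. A real $F$ represents the one-boson function $(2\pi)^{-1}|k|^{-1/2}\hat F(|k|)$, and we write $W(F)=e^{i\Phi(F)}$.

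The Weyl operators generate a von Neumann algebra $\M$. Those with support in $I$ generate $\M(I)$, and disjoint intervals give commuting algebras. The free Liouvillean is $L_0=d\Gamma(s)$, so that $\alpha^0_t=\Ad e^{itL_0}$ maps $W(F)$ to $W(F_t)$. The vector $\Omega_0$ defines the KMS state $\omega_0$. The modular conjugation $J$ is the second quantized complex conjugation. The free gas is mixing: $\mu(\alpha^0_t(X))\to\omega_0(X)$ as $|t|\to\infty$, for every normal state $\mu$ and every $X\in\M$.

Let $\mathcal T$ be the space of real $F$ with $\cosh(ax)F\in H^{1/2}$ for some $a>0$. For $F,\tilde F\in\mathcal T$ we have $\sigma(F,\tilde F_t)=O(e^{-c|t|})$. The harmonic system is isomorphic to the free gas. Under this isomorphism $q=\Phi(G)$ and $p=-\Phi(G')$, where
\begin{equation}\label{G}
G,G',G''\in\mathcal T,\qquad |\hat G(s)|\ge c(1+s^2)^{-1}\hat\rho(s)>0 .
\end{equation}
As in \cite{K}, the anharmonic dynamics on $\M$ is $\alpha_t=\Ad e^{itH}$, where $H$ is the closure of $L_0+V(q)$. Its KMS state $\omega$ is given by a cyclic and separating vector $\Omega$, and $q$ has Gaussian tails in $\omega$. See the appendix for these facts. We write $q(t)=\alpha_t(q)$ and $K(t)=V'(q(t))$.

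\section{Isomorphism with the Free Bose Gas}\label{S2}
\subsection{Statements and Discussion}

\begin{Thm}[Isomorphism]\label{iso}
Assume Hypotheses \ref{H1} and \ref{H2}. The strong limits
\[
\gamma_\pm(X)=\lim_{t\to\pm\infty}\alpha_t\alpha^0_{-t}(X),\qquad X\in\M,
\]
exist and are $*$-automorphisms of $\M$. They satisfy $\alpha_t\gamma_\pm=\gamma_\pm\alpha^0_t$ and $\omega\circ\gamma_\pm=\omega_0$.
\end{Thm}

In particular $(\M,\alpha,\omega)$ is mixing. The formula $\mathcal U_\pm X\Omega_0=\gamma_\pm(X)\Omega$ defines unitaries that commute with $J$, and the standard Liouvillean of $\alpha$ is $L=\mathcal U_\pm L_0\mathcal U_\pm^*$. So $L$ has a simple eigenvalue $0$ and is otherwise absolutely continuous. We call $\Phi_-(F)=\gamma_-(\Phi(F))$ the incoming field and $\Phi_+(F)=\gamma_+(\Phi(F))$ the outgoing field.

\subsection{Auxiliary Statements}
The propagator in the interaction picture is
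\[
U(r,t)=e^{irL_0}e^{i(t-r)H}e^{-itL_0}\in\M,\qquad \Ad U(r,t)=\alpha^0_r\alpha_{t-r}\alpha^0_{-t}.
\]
We compare it with two kinds of modified propagators $U^Y$.

If $Y_t=Y_t^*\in\M$ is strongly continuous, $U^Y$ solves $\partial_tU^Y(r,t)=iU^Y(r,t)\alpha^0_t(Y_t)$ with $U^Y(r,r)=1$.

A \emph{shift} is an automorphism $\theta(W(F))=e^{i\int\phi F}W(F)$ with real $\phi\in H^{-1/2}$. It is implemented by a Weyl operator on $\K$. Its \emph{profile} is $\xi(t)=\int\phi\,G_t$. For a shift we put $Y_t=V(q+\xi(t))$ and $U^Y=\theta(U)$. The shift $\Ad W(F)$ has profile $\sigma(G_t,F)$, which is integrable if $F\in L^1$.

\begin{Lemma}\label{duh}
In both cases $w(t)=U^Y(0,t)U(0,t)^*$ satisfies
\begin{equation}\label{D}
w(t)\Omega=\Omega+i\int_0^tw(r)\,\alpha_r\big(Y_r-V(q)\big)\Omega\,dr .
\end{equation}
The integrand has norm $\|(Y_r-V(q))\Omega\|$. For a shift this is at most $C|\xi(r)|(1+|\xi(r)|)^m$.
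\end{Lemma}

A bounded sequence $X_n\in\M$ tends strongly to $0$ if and only if $X_n\Omega\to0$, and likewise with $\Omega_0$. Since $\alpha$ preserves $\omega$ and $\alpha^0$ preserves $\omega_0$, such null sequences are preserved by $\alpha_{t_n}$ and $\alpha^0_{t_n}$ for arbitrary $t_n$.

Call a sequence of unitaries $u_n\in\M$ \emph{tame} if $\Ad u_n$ and $\Ad u_n^*$ preserve null sequences. The tame sequences form a group, invariant under each automorphism of $\M$. It contains all sequences $U(r_n,t_n)$, and all $\alpha^0_{t_n}(u)$ with $u$ a fixed unitary. The sequences tending strongly to $1$ form a normal subgroup. We write $\approx$ for equality modulo this subgroup; this relation is compatible with products and adjoints. Translating \eqref{D} by $\alpha^0_{r_n}$ gives
\begin{equation}\label{approx}
\int_{r_n}^{t_n}\|(Y^n_t-V(q))\Omega\|\,dt\to0\quad\Longrightarrow\quad U^{Y^n}(r_n,t_n)\approx U(r_n,t_n).
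\end{equation}

\begin{Lemma}\label{moller}
The limits $\gamma_\pm$ exist. They are normal injective $*$-homomorphisms with the two properties in Theorem \ref{iso}. For $F\in H^{1/2}\cap L^1$,
\begin{equation}\label{field}
\Phi(F)\Omega=\Phi_\pm(F)\Omega+\int_0^{\pm\infty}\sigma(G_t,F)\,K(t)\Omega\,dt .
\end{equation}
Hence $\|\Phi(F)\Omega\|\le C(\|F\|_{H^{1/2}}+\|F\|_1)$. For $f\in C_c^\infty(\R)$,
\begin{equation}\label{heis}
\frac d{dt}f(q(t))\Omega=\alpha_t\big(f'(q)p-\tfrac i2f''(q)\big)\Omega .
\end{equation}
\end{Lemma}

The next lemma separates the past from the future.

\begin{Lemma}\label{cut}
Let $T_n\to\infty$, $r_n\le0$ and $t_n\ge T_n$. Then $U(r_n,0)\approx U_n^-$ and $U(T_n,t_n)\approx U_n^+$, with unitaries $U_n^-\in\M(-\infty,T_n/2)$ and $U_n^+\in\M(T_n/2,\infty)$. The operator $U_n^+$ does not depend on $r_n$.
\end{Lemma}

A \emph{kicked propagator} of duration $T$ is a product
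\[
\Pi=W_0e^{i\tau_1H}W_1\cdots e^{i\tau_jH}W_j,\qquad \tau_l\ge0,\quad \sum\tau_l=T,
\]
where each $W_l$ has the form $e^{i(a_0+a_1q+a_2p)}$ with real coefficients. Kicks can be produced by a shift, and they can switch off $V$:

\begin{Lemma}\label{kick}
Let $\Pi$ be a kicked propagator of duration $T$, and let $\varepsilon>0$. There are a shift $\theta$ and a unitary multiple $W$ of a Weyl operator such that, for all $r\le0$ and $t\ge T$,
\[
\theta(U(r,t))\,W=w_{r,t}\,U(r,0)\,\Pi e^{-iTL_0}\,U(T,t),\qquad \|(w_{r,t}-1)\Omega_0\|\le\varepsilon .
\]
\end{Lemma}

\begin{Lemma}\label{off}
There are kicked propagators $\Pi_n$ with durations $T_n\to\infty$ such that $\Pi_ne^{-iT_nL_0}\to1$ strongly.
\end{Lemma}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{iso}]
By Lemma \ref{moller} only surjectivity remains. By time reversal (see the appendix) it suffices to treat $\gamma_-$. Its range is a von Neumann algebra, so we need only show that it contains $A=W(F)$ for $F\in C_c^\infty$. Choose $\tau_j\to\infty$ such that $A_j=\alpha^0_{-\tau_j}\alpha_{\tau_j}(A)$ converges weakly, say to $\bar A$.

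Take $\Pi_n$ from Lemma \ref{off}, and take $\theta_n,W_n$ from Lemma \ref{kick} with $\varepsilon=1/n$. Since the free gas is mixing, we can choose $t_n\ge T_n$ with $\alpha^0_{t_n}(A)\in\M(T_n/2,\infty)$ and
\begin{equation}\label{tn}
\omega_0\big(\theta_n\alpha^0_{t_n}(\bar A^*\bar A)\big)\to\omega_0(\bar A^*\bar A).
\end{equation}
For $r\le0$ put $B_n(r)=\theta_n\big(U(r,t_n)\alpha^0_{t_n}(A)U(r,t_n)^*\big)$. We have $W_n^*\theta_n(\alpha^0_{t_n}(A))W_n=z_n\alpha^0_{t_n}(A)$ with a phase $z_n$. For any choice of $r_n\le0$, Lemmas \ref{cut}--\ref{off} give $\theta_n(U(r_n,t_n))W_n\approx U_n^-U_n^+$. Since $U_n^-$ commutes with $U_n^+$ and with $\alpha^0_{t_n}(A)$,
\[
B_n(r_n)\approx z_nU_n^+\alpha^0_{t_n}(A)\,U_n^{+*}=:C_n .
\]
The unitary $C_n$ does not depend on $r_n$. Therefore $\sup_{r\le0}\|(B_n(r)-C_n)\Omega_0\|\to0$.

Now $B_n(t_n-\tau_j)=\theta_n\alpha^0_{t_n}(A_j)$. Taking the weak limit in $j$, we find $\|(\theta_n\alpha^0_{t_n}(\bar A)-C_n)\Omega_0\|\to0$. With \eqref{tn} this gives $\|\bar A\Omega_0\|=1$. The $A_j$ are unitary, so $A_j\to\bar A$ strongly. Hence $A-\alpha_{-\tau_j}\alpha^0_{\tau_j}(\bar A)$ is a null sequence, and $A=\gamma_-(\bar A)$.
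\end{proof}

\begin{proof}[Proof of Lemma \ref{duh}]
For bounded $V$ and $Y$, differentiate $w$. In general replace $V$ by the truncation $V_M$ of the appendix and let $M\to\infty$. The propagators and the KMS vectors converge, and the Gaussian tail bound for $q$ is uniform in $M$. The last statement follows from $|V'(x)|\le C(1+|x|)^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moller}]
Let $F\in H^{1/2}\cap L^1$ be real and $\theta=\Ad W(\varepsilon F)$. Then
\[
w(t)=W(\varepsilon F)\,\alpha_t\alpha^0_{-t}\big(W(-\varepsilon F)\big).
\]
The profile is bounded and integrable, so by \eqref{D} $w(t)$ converges strongly as $t\to\pm\infty$. The maps $\alpha_t\alpha^0_{-t}$ preserve null sequences uniformly in $t$. By Kaplansky's theorem the limits therefore exist on all of $\M$. Mixing of the free gas gives $\omega\circ\gamma_\pm=\omega_0$, and this implies normality and injectivity. The intertwining relation is immediate. Differentiating \eqref{D} at $t=\pm\infty$ with respect to $\varepsilon$ gives \eqref{field}.

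For \eqref{heis}, apply \eqref{D} to $\Ad W(-\eta G_t)$, whose profile is $O(|\eta t|)$ on $[0,t]$. This gives
\[
e^{i\eta q(t)}\Omega=W(\eta G_t)\Omega+O\big(t^2(1+|\eta|)^{m+1}\big).
\]
By the Weyl relations and the bound on $\Phi(F)\Omega$, the right side has derivative $e^{i\eta q}(i\eta p+\frac i2\eta^2)\Omega$ at $t=0$. Integrate against the Fourier transform of $f$ and translate in time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cut}]
Fix $G_0\in C_c^\infty$ with $\sigma(G,G_0)=1$, and a cutoff $j\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For large $R$ let $G^R=j(\cdot/R)G-c_RG_0$, with $c_R$ chosen so that $\sigma(G,G^R)=0$. Then $G^R$ is supported in $(-R,R)$, and $G-G^R=O(e^{-cR})$ in $H^{1/2}\cap L^1$.

Put $Y(R)=V_R(\Phi(G^R))$. The fields $q$ and $\Phi(G^R)$ commute, and $V_R$ has Lipschitz constant at most $CR^m$. By Lemma \ref{moller} and the tail bound for $q$,
\[
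\|(Y(R)-V(q))\Omega\|\le CR^m\|\Phi(G-G^R)\Omega\|+\|(V_R-V)(q)\Omega\|\le Ce^{-cR}.
\]
Take $Y^n_t=Y(T_n/2+|t|)$ for $t\le0$, and $Y^n_t=Y(t-T_n/2)$ for $t\ge T_n$. Then $\alpha^0_t(Y^n_t)$ lies in $\M(-\infty,T_n/2)$ in the first case and in $\M(T_n/2,\infty)$ in the second. Now apply \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kick}]
Let $t_l=\tau_1+\dots+\tau_l$, $Z_l=W_0\,\alpha^0_{t_1}(W_1)\cdots\alpha^0_{t_l}(W_l)$ and $\vartheta_l=\Ad Z_l$. Moving all Weyl operators to the right, we get
\[
U(r,0)\,\Pi e^{-iTL_0}\,U(T,t)=U(r,0)\,\vartheta_0(U(0,t_1))\cdots\vartheta_j(U(T,t))\,Z_j .
\]
Let $\xi$ vanish on $(-\infty,0)$ and equal the profile of $\vartheta_l$ on $[t_l,t_{l+1})$, where $t_0=0$ and $t_{j+1}=\infty$. Then $\xi\in L^1\cap L^\infty$. Let $\xi_n$ be its Fej\'er means. They are uniformly bounded and converge to $\xi$ in $L^1$. Since $\hat\xi_n$ has compact support and $\hat G$ has no zeros, $\xi_n$ is the profile of the shift $\theta_n$ with $\hat\phi_n(s)=\hat\xi_n(s)/\hat G(-s)$.

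On $[t_l,t_{l+1})$ the shift $\vartheta_l^{-1}\theta_n$ has profile $\xi_n-\xi$, and so has $\theta_n$ on $(-\infty,0)$. Apply \eqref{approx} on each interval, then apply the fixed automorphism $\vartheta_l$, and multiply. For arbitrary $r_n\le0$ and $t'_n\ge T$ this gives
\[
\theta_n(U(r_n,t'_n))Z_j\approx U(r_n,0)\,\Pi e^{-iTL_0}\,U(T,t'_n).
\]
So $W=Z_j$ and $\theta=\theta_n$, with $n$ large, have the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{off}]
Let $\D=D(L_0)\cap\bigcap_jD(N^j)$, a core for $L_0$. We have $i[L_0,q]=p$, and $i[L_0,p]=\Phi(G'')$ commutes with $q$. Hence, on $\D$,
\[
L_0=\tfrac12p^2+\varkappa q^2+qy+L',
\]
where $\varkappa$ is a constant, $y$ is a field operator, and both $y$ and $L'$ commute with the algebra $\{q,p\}''\cong\mathcal B(L^2(\R))$. A unitary in this algebra that preserves the Schwartz space preserves $\bigcap D(N^j)$. By the decomposition it also preserves $\D$.

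Let $\Cc$ be the closure of the set of pairs $(T,\Pi)$ in $[0,\infty)\times\mathcal U(\K)$, with the strong topology. It is a semigroup. It suffices to show that $(T,e^{iTL_0})\in\Cc$ for all $T$.

Consider curves $(T_\tau,\Pi_\tau)$ in $\Cc$ with $T_\tau/\tau\to v$ and $(\Pi_\tau-1)\psi/\tau\to iQ\psi$ as $\tau\downarrow0$, for all $\psi\in\D$. Let $\T$ be the closure of the set of these pairs $(v,Q)$ under pointwise convergence on $\D$. Multiplying and reparametrizing curves shows that $\T$ is a convex cone. It contains $(1,H)$, $(0,\pm1)$, $(0,\pm q)$ and $(0,\pm p)$. It is invariant under $\Ad u$ if $u^{\pm1}$ preserve $\D$ and $(0,u^{\pm1})\in\Cc$. Chernoff's product formula \cite{Ch}, applied along a diagonal sequence, gives
\[
(v,Q)\in\T,\ Q\text{ essentially self-adjoint on }\D\ \Longrightarrow\ (vt,e^{itQ})\in\Cc\quad(t\ge0).
\]
So we must show that $(1,L_0)\in\T$.

\emph{Smoothing.} Conjugate $H$ by $e^{i\eta p}$ and average over a centered Gaussian $\eta$ of variance $\varsigma$. This gives $(1,L_0+V^\varsigma(q))\in\T$, where $V^\varsigma$ is the Gaussian convolution of $V$. The derivative of $V_0^\varsigma$ is $O(\varsigma^{-1/2})$. So if $P=0$, we subtract a constant, let $\varsigma\to\infty$, and are done.

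Let $P\ne0$. In $P^\varsigma$ the coefficient of $x^2$ is $c\varsigma^{m/2-1}(1+o(1))$ with $c>0$, and the higher coefficients are $O(\varsigma^{m/2-2})$. Subtracting affine terms and dividing by $\varsigma^{m/2-1}$, we obtain $(0,q^2)\in\T$.

\emph{Dilations.} Let $a>0$, $c_1=(1+a)/\tau$ and $c_2=(1+1/a)/\tau$. The operator $u_\tau=e^{ic_1q^2/2}e^{i\tau p^2/2}e^{ic_2q^2/2}$ satisfies
\[
u_\tau qu_\tau^*=-aq+\tau p,\qquad u_\tau pu_\tau^*=-p/a .
\]
Up to phases it converges, as $\tau\to0$, to the dilation $d_{-a}$ that maps $q$ to $-aq$.

For $0\le t\le\tau$, the operator $v_t=e^{itp^2/2}e^{ic_2q^2/2}$ satisfies $v_t^*qv_t=(1-c_2t)q-tp$, and these coefficients are bounded. Since $H-\frac12p^2$ depends on the oscillator only through $q$, the vectors $(H-\frac12p^2)v_t\psi$ are bounded for each $\psi\in\D$. By Duhamel's formula we may therefore replace $e^{i\tau p^2/2}$ in $u_\tau$ by $e^{i\tau H}$. Thus $(0,d_{-a})\in\Cc$ for every $a>0$.

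\emph{Cancellation.} We now know that $\T$ contains
\[
\big(1,\ \tfrac12a^{-2}p^2+\varkappa a^2q^2-aqy+L'+V(-aq)\big).
\]
Multiply by $a^2$ and let $a\to0$; then multiply instead by $a^{-m}$ and let $a\to\infty$. This gives $(0,p^2),(0,q^m)\in\T$.

The operator $Q=p^2+q^m$ is essentially self-adjoint on $\D$, because its unitary group preserves $\D$. It has pure point spectrum, so $e^{it_nQ}\to1$ strongly for some $t_n\to\infty$. Hence $(0,e^{-itQ})\in\Cc$ for $t\ge0$, and $(0,-Q)\in\T$. Adding $p^2$, we get $(0,-q^m)\in\T$. The translates of $q^m$ span all polynomials of degree at most $m$, so $(0,-P^\varsigma(q))\in\T$. Thus $(1,L_0+V_0^\varsigma(q))\in\T$, and we finish as in the case $P=0$.
\end{proof}

\section{The Rate of Return to Equilibrium}\label{S3}
\subsection{Statements and Discussion}

\begin{Def}[Local observables and analytic states]
For a finite dimensional subspace $Z\subset\mathcal T$ let $\M_Z=\{W(F):F\in Z\}''$. Elements of such algebras are called local. The analytic observables are the $*$-algebra generated by the operators
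\[
\int e^{-n(t-z)^2}\alpha_t(A)\,dt,\qquad A\text{ local},\ n>0,\ z\in\mathbb C .
\]
An analytic state is a state $\mu(X)=\omega(B^*XB)$ with $B$ analytic.
\end{Def}

The analytic observables are strongly dense in $\M$, so the analytic states are norm dense among the normal states.

\begin{Thm}[Return to Equilibrium]\label{rate}
Assume Hypotheses \ref{H1}--\ref{H3}. Put $\nu=m+2b+5$ and $\kappa=1/(9\nu)$. For every analytic state $\mu$ and every finite dimensional $Z\subset\mathcal T$ there is a constant $C$ such that
\[
|\mu(\alpha_t(A))-\omega(A)|\le C\|A\|\,e^{-t^\kappa},\qquad A\in\M_Z,\ t\ge0 .
\]
\end{Thm}

If $Z$ is spanned by $G$ and $G'$, then $\M_Z$ consists of all bounded observables of the particle. So its reduced density matrix converges at this rate in trace norm. The constant depends on $\beta$, $\lambda$, $\hat\rho$ and $V$. The exponent depends only on $m$ and $b$.

\subsection{Auxiliary Statements}
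We identify $\K$ with the Haagerup space $L^2(\M)$; see the appendix. Put $\Delta=e^{-\beta L}$ and
\[
\iota(B)=\Delta^{1/4}B\Omega=\Omega^{1/2}B\,\Omega^{1/2}.
\]
The integrals in \eqref{D}, \eqref{field} and the integrated form of \eqref{heis} converge in $L^4$ when $\Omega$ is replaced by $\Omega^{1/2}$. Multiplication by $\Omega^{1/2}$ is injective. Hence these formulas hold with $\Omega^{1/2}$ in place of $\Omega$, and so on every vector $\iota(B)$.

Let $\|B\|\le1$ and $\Lambda\ge1$. Let $Y$ be self-adjoint and affiliated with $\M$, with $\omega(Y^{4n})^{1/4n}\le C_0n^\eta$ for all $n$. Use $\|Y\Psi\|\le\|\Psi\|^{1-1/n}\|Y^n\Psi\|^{1/n}$ with $n=\lceil\Lambda\rceil$, together with \eqref{Lp}. This gives
\begin{equation}\label{mom}
\|Y\iota(B)\|\le CC_0\Lambda^\eta\big(\|\iota(B)\|+e^{-\Lambda}\big).
\end{equation}

Let $a_\pm(f)=\mathcal U_\pm a(f)\mathcal U_\pm^*$. We write $a_\pm(x)\Psi$ for the kernel in $a_\pm(f)\Psi=\int\bar f(x)a_\pm(x)\Psi\,dx$, and similarly $a(x)\Psi$. Put
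\[
g=\varpi^{1/2}G,\qquad \hat h=e^{-\beta s/4}\varpi^{1/2},\qquad \tilde K(t)=JK(t)J .
\]
Both $g$ and $h$ decay exponentially, and $h$ is real and smooth. Finally let
\[
\partial_\pm(x)B=\iota\big([\Phi_\pm(h_x),B]\big).
\]
By H\"older's inequality this vector is well defined and has norm at most $C\|B\|$. We call $B$ \emph{admissible} if $\partial_-(\cdot)B$ is integrable near $+\infty$ and $\partial_+(\cdot)B$ is integrable near $-\infty$.

\begin{Lemma}\label{ampl}
\begin{enumerate}
\item If $\|B\|\le1$ and $\Lambda\ge1$, then
\[
\|\partial_\pm(x)B\|\le C\Lambda^2\big(\|\iota(B)\|+e^{-\Lambda}\big).
\]
\item For $\Psi=\iota(B)$ we have $\frac d{dx}a_\pm(x)\Psi=-i\partial_\pm(x)B$. If $B$ is admissible, then $a_\pm(x)\Psi\to0$ as $x\to\mp\infty$, and for all $x$
\begin{equation}\label{cloud}
a(x)\Psi=a_\pm(x)\Psi+i\int_0^{\pm\infty}\big(g(x-t)K(t)-\bar g(x-t)\tilde K(t)\big)\Psi\,dt .
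\end{equation}
\item If $B$ is local or analytic, then $\|\partial_\pm(x)B\|\le Ce^{-c|x|}$ for $\mp x\ge0$. The bound is uniform on the unit ball of $\M_Z$.
\end{enumerate}
\end{Lemma}

Next we average over the bosons that arrive after time $\tau$. Let
\[
c_\tau(x)=\exp\big(-e^{\pi(x-\tau)/\beta}\big),\qquad T_\tau=\mathcal U_-\Gamma(c_\tau)\,\mathcal U_-^* .
\]
These operators commute, increase with $\tau$, and lie between $0$ and $1$. They commute with $J$, and $e^{itL}T_\tau e^{-itL}=T_{\tau+t}$. Since $(1-T_\tau)^2\le\mathcal U_-\,d\Gamma(1-c_\tau)\,\mathcal U_-^*$, Lemma \ref{ampl}(2) shows that
\begin{equation}\label{past}
\|\partial_-(x)B\|\le C\min(1,e^{-cx})\ \Longrightarrow\ \|(1-T_\tau)\iota(B)\|\le C'e^{-c'\tau}\quad(\tau\ge0).
\end{equation}
Indeed, $a_-(x)\iota(B)$ then decays exponentially as $x\to+\infty$ and grows at most linearly as $x\to-\infty$.

\begin{Lemma}\label{aver}
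There are unital completely positive maps $\E_\tau$ on $\M$ that preserve $\omega$ and satisfy $\iota(\E_\tau B)=T_\tau\iota(B)$. For $\|B\|\le1$ and $x\le\tau$,
\[
\|\partial_+(x)\E_\tau(B)-T_\tau\,\partial_+(x)B\|\le Ce^{-c(\tau-x)} .
\]
\end{Lemma}

The main ingredient is the following inequality. It says that a vector with few incoming and few outgoing bosons, on two overlapping half-lines, is close to a multiple of $\Omega$.

\begin{Lemma}[Weak Poincar\'e inequality]\label{poin}
Let $\Lambda$ be sufficiently large and $\ell=\Lambda^\nu$. Every admissible $B=B^*$ with $\|B\|\le1$ and $\omega(B)=0$ satisfies
\[
\|\iota(B)\|\le\ell\Big(\int_{-\ell}^\infty\|a_-(x)\iota(B)\|^2dx+\int_{-\infty}^\ell\|a_+(x)\iota(B)\|^2dx\Big)^{1/2}+e^{-\Lambda}.
\]
\end{Lemma}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{rate}]
We may assume that $A=A^*$, $\|A\|\le1$ and $\omega(A)=0$. For $\tau\le0$ put $A_\tau=\E_\tau(A)$, $\Psi_\tau=T_\tau\iota(A)$ and $v(\tau)=\|\Psi_\tau\|$.

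Fix a large $\Lambda$ and let $\ell=\Lambda^\nu$. Let $-\ell^8\le\tau\le0$, $\tau'=\tau-4\ell$ and $\delta^2=v(\tau)^2-v(\tau')^2$. Since $T_{\tau'}=T''T_\tau$ with $0\le T''\le1$, we have $\|\Psi_\tau-\Psi_{\tau'}\|\le\delta$.

\emph{Outgoing bosons.} Lemmas \ref{aver} and \ref{ampl}(3) give $\|\partial_+(x)A_\tau\|\le Ce^{-c(\tau-x)}$ for $x\le\tau$.

\emph{Incoming bosons.} We have $a_-(x)\Psi_\tau=c_\tau(x)T_\tau a_-(x)\iota(A)$, which has norm at most $Cc_\tau(x)(1+|x|)$. Differentiating this identity shows that $\partial_-(x)A_\tau$ decays at $+\infty$. So $A_\tau$ is admissible, and $\|a_+(x)\Psi_\tau\|\le Ce^{-c(\tau-x)}$ for $x\le\tau$.

On $x\ge\tau+\ell$ the function $a_-(x)\Psi_\tau$ is $O(e^{-c\ell})$, both uniformly and in $L^2$. The same holds for $a_-(x)\Psi_{\tau'}$ on $x\ge\tau'+\ell$. For $\tau'+\ell\le x\le\tau+\ell$ we integrate $\partial_-(\cdot)(A_\tau-A_{\tau'})$ from $\tau+\ell$ and use Lemma \ref{ampl}(1) with $2\Lambda$. This gives
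\[
\|a_-(x)\Psi_\tau\|\le C\ell\Lambda^2(\delta+e^{-2\Lambda}).
\]

\emph{Iteration.} Lemma \ref{poin}, applied to $\alpha_{2\ell-\tau}(A_\tau)$, now yields $v(\tau)\le C\ell^3\delta+2e^{-\Lambda}$. As long as $v(\tau)\ge4e^{-\Lambda}$, it follows that
\[
v(\tau-4\ell)^2\le(1-c\ell^{-6})\,v(\tau)^2 .
\]
After $C\ell^6\Lambda$ steps we have $v\le4e^{-\Lambda}$. These steps take a time less than $\ell^8$. Hence, for large $t$,
\begin{equation}\label{v}
\|T_{-t}\,\iota(A)\|\le4\exp\big(-t^{1/(8\nu)}\big).
\end{equation}

Let $\mu=\omega(B^*\cdot B)$ with $B$ analytic. Then $\mu(X)=\langle\iota(B_1B_1^*),\iota(X)\rangle$ with $B_1=\alpha_{-i\beta/2}(B)$, and $B_1B_1^*$ is analytic. Put $\Xi=\iota(B_1B_1^*)$. Then
\[
\mu(\alpha_t(A))=\langle(1-T_{t/2})\Xi,\,e^{itL}\iota(A)\rangle+\langle\Xi,\,e^{itL}T_{-t/2}\,\iota(A)\rangle .
\]
The first term is exponentially small by \eqref{past} and Lemma \ref{ampl}(3). The second is bounded by \eqref{v}.
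\end{proof}

\begin{proof}[Proof of Lemma \ref{ampl}]
If $e^{\pm\beta s/4}F\in H^{1/2}$, then
\begin{equation}\label{lr}
\iota([\Phi_\pm(F),B])=\Phi_\pm(e^{-\beta s/4}F)\,\iota(B)-\iota(B)\,\Phi_\pm(e^{\beta s/4}F),
\end{equation}
where right multiplication by $\Phi_\pm(F)$ is the operator $J\Phi_\pm(\bar F)J$.

(1) Split $h_x$ into the frequencies $|s|\le5\Lambda/\beta$ and the rest. The rest is $O(e^{-\Lambda})$ in $H^{1/2}$, and we use H\"older's inequality. For the first part, the test functions on the right of \eqref{lr} are $O(\Lambda^{3/2})$ in $H^{1/2}$. The fields $\Phi_\pm$ are Gaussian in $\omega$, so \eqref{mom} applies with $\eta=1/2$.

(2) Take $F=h*\bar f$ in \eqref{lr}, with $f\in C_c^\infty$. The test functions on the right are $\varpi(-s)^{1/2}\bar f$ and $\varpi(s)^{1/2}\bar f$. The creation operators cancel, and $\varpi(s)-\varpi(-s)=s$. Therefore
\[
\int\bar f(x)\,\partial_\pm(x)B\,dx=a_\pm(if')\Psi ,
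\]
which is the formula for the derivative. The operator $a(if')$ is the same combination of free fields. Comparing the two by \eqref{field} gives the $x$-derivative of \eqref{cloud}.

It remains to fix the constants of integration. The scalar product of $a(x)\Psi$, or of $a_\pm(x)\Psi$, with a finite particle vector of the corresponding Fock structure is square integrable in $x$. So if it has a limit at infinity, that limit is zero. This proves first that $a_\pm(x)\Psi\to0$ as $x\to\mp\infty$. It then proves \eqref{cloud}, whose integral also vanishes in that limit.

(3) By \eqref{field},
\begin{equation}\label{infree}
\big\|\big(\Phi_\pm(h_x)-\Phi(h_x)\big)\Omega^{1/2}\big\|_4\le Ce^{-c|x|},\qquad \mp x\ge0 .
\end{equation}
Enlarge $Z$ so that $\sigma$ is nondegenerate on it. Choose $z_x\in Z$ such that $h_x-z_x$ is $\sigma$-orthogonal to $Z$. Then $z_x=O(e^{-c|x|})$, and $\Phi(h_x-z_x)$ commutes with $\M_Z$. H\"older's inequality gives the claim for $B\in\M_Z$.

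The bound is preserved by Gaussian smearing, since $\partial_\pm(x)\alpha_t(B)=e^{itL}\partial_\pm(x-t)B$. It is preserved by products of analytic observables, since
\[
\partial_\pm(x)(B_1B_2)=(\partial_\pm(x)B_1)\,\alpha_{-i\beta/4}(B_2)+\alpha_{i\beta/4}(B_1)\,\partial_\pm(x)B_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{aver}]
The function $c_\tau$ is analytic and bounded by $1$ for $|\operatorname{Im}x|\le\beta/2$. Hence $\Delta^\eta T_\tau\Delta^{-\eta}$ extends to a contraction for $|\eta|\le1/2$. For $\eta=-1/4$ it is $T^\sharp=\mathcal U_-\Gamma(c^\sharp)\,\mathcal U_-^*$ with $c^\sharp=c_\tau(\cdot+i\beta/4)$.

The vectors $\varpi^{1/2}F$ with $F$ real are exactly those $f$ for which $e^{-\beta s/4}f$ exists and is real. So $c^\sharp$ maps this real subspace into itself; multipliers of this kind appear in \cite{LW}.

We work in the incoming Fock structure. Dilate $c^\sharp$ to a unitary on $L^2\oplus L^2$, and let $\mathcal R$ be its second quantization on $\K\otimes\K$. Put $\mathcal V\Xi=\Xi\otimes\Omega$ and
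\[
\E_\tau(B)=\mathcal V^*\mathcal R(B\otimes1)\mathcal R^*\mathcal V .
\]
This map sends Weyl operators of $\M$ to multiples of such operators, so it preserves $\M$. We have $\mathcal V^*\mathcal R\mathcal V=T^\sharp$ and $\E_\tau(B)\Omega=T^\sharp B\Omega$. This gives the first assertion. Moreover, for every vector $\Xi$ and $\|B\|\le1$,
\begin{equation}\label{stine}
\|T^\sharp B\Xi-\E_\tau(B)\Xi\|^2\le\|(1-\mathcal R^*)\mathcal V\Xi\|^2\le2\|\Xi\|\,\|(1-T^\sharp)\Xi\| .
\end{equation}

By covariance we may take $x=0$ and $\tau\ge0$. Let $X=\Phi_+(h)$. Since $X\Omega^{1/2}\in L^4$, the vector $\partial_-(y)X$ is defined and bounded in $y$, and \eqref{past} applies to $X$ as well. For $y\ge0$, translate by $-y/2$ and use \eqref{infree} for both fields. The commutator of the two free fields is the number $i\sigma(h_{y/2},h_{-y/2})$. Thus $\|\partial_-(y)X\|\le Ce^{-cy}$, and so $\|(1-T_\tau)\iota(X)\|\le Ce^{-c\tau}$.

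We now use twice that $\eta\mapsto\log\|\Delta^\eta\Xi\|$ is convex.

First let $\Xi_1=(1-T^\sharp)X\Omega$. Then $\Delta^{1/4}\Xi_1=(1-T_\tau)\iota(X)$ is exponentially small. Also $\|\Delta^{-1/8}\Xi_1\|\le2\|e^{\beta s/8}\varpi^{1/2}h\|<\infty$. Hence $\|\Xi_1\|\le Ce^{-c\tau}$.

Next let $\Xi_2=T^\sharp BX\Omega-\E_\tau(B)X\Omega$. By \eqref{stine}, $\|\Xi_2\|\le Ce^{-c\tau}$. By H\"older's inequality, $\|\Delta^{3/8}\Xi_2\|\le2\|X\Omega^{1/4}\|_8<\infty$. Hence
\[
\Delta^{1/4}\Xi_2=T_\tau\,\iota(BX)-\iota(\E_\tau(B)X)=O(e^{-c\tau}).
\]
Replacing $B$ by $B^*$ and applying $J$ gives the same estimate with $X$ on the left. Subtract the two.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poin}]
Suppose that the inequality fails for a sequence $\Lambda\to\infty$ and corresponding operators $B$. Put $\Psi=\iota(B)/\|\iota(B)\|$. Then $\Psi\perp\Omega$, $J\Psi=\Psi$, $\|\iota(B)\|\ge e^{-\Lambda}$, and
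\begin{equation}\label{few}
\int_{-\ell}^\infty\|a_-(x)\Psi\|^2dx+\int_{-\infty}^\ell\|a_+(x)\Psi\|^2dx\le\ell^{-2}.
\end{equation}
By \eqref{mom}, for all $t$,
\begin{equation}\label{crude}
\|K(t)\Psi\|=\|\tilde K(t)\Psi\|\le C\Lambda^{m/2},\qquad\|\Phi_-(G_t)\Psi\|\le C\Lambda^{1/2}.
\end{equation}
Subtracting the two versions of \eqref{cloud} gives
\begin{equation}\label{emit}
(a_+(x)-a_-(x))\Psi=-i\,(g*K\Psi-\bar g*\tilde K\Psi)(x).
\end{equation}
Let $\zeta(t)=(\pi\ell)^{-1/4}e^{-t^2/2\ell}$, $y(t)=\zeta(t)K(t)\Psi$ and $E=\int\|y(t)\|^2dt$.

\emph{Step 1: $E$ stays bounded.} This is trivial if $P=0$, so let $P\neq0$. Put
\[
E_1=1+\int\zeta(t)^2\big(\|q(t)\Psi\|^2+\|V''(q(t))\Psi\|^2\big)dt .
\]
Since $V'$ grows faster than $x$ and $V''$, we have $E_1\le\eta E+C_\eta$ for every $\eta>0$. On the functions $K\Psi$ and $\tilde K\Psi$, multiplication by $\zeta$ commutes with convolution by an exponentially decaying kernel up to an error $C\ell^{-1/2}\Lambda^{m/2}$ in $L^2$. This follows from \eqref{crude} and $\|\zeta'\|_2\le\ell^{-1/2}$. Fix $s_0\ge\max(1,1/\beta)$. We estimate $\hat y$ in three ranges of frequencies.

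\emph{Low frequencies.} Let $\chi(t)=1_{t>0}\,\sigma(G,G_t)$. We have $\operatorname{Im}\hat\chi(s)=\frac12s|\hat G(s)|^2$ and $\hat\chi(0)=\|G\|_2^2$, so $\hat\chi$ has no real zeros. Formula \eqref{field} with $F=G$ is the Langevin equation
\[
(\chi*K\Psi)(t)=\Phi_-(G_t)\Psi-q(t)\Psi .
\]
By \eqref{emit} and \eqref{crude}, $\|a_-(x)\Psi\|\le\|a_+(x)\Psi\|+C\Lambda^{m/2}$. With \eqref{few} and the decay of $g$, this gives, for $|t|\le\ell/2$,
\[
\|\Phi_-(G_t)\Psi\|\le\|g\|_2+2\|a_-(g_t)\Psi\|\le C .
\]
For larger $|t|$ we use \eqref{crude} and the smallness of $\zeta$. Hence $\|\hat\chi\hat y\|_2^2\le CE_1$, and
\begin{equation}\label{low}
\int_{|s|\le s_0}\|\hat y(s)\|^2ds\le C(s_0)E_1 .
\end{equation}

\emph{Positive frequencies.} Multiply \eqref{emit} by $\zeta$ and take the Fourier transform. The transform of $\bar g$ is $e^{-\beta s/2}\hat g$, and $\zeta\tilde K\Psi=Jy$. By \eqref{few} and \eqref{crude},
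\[
\int|\hat g(s)|^2\,\|\hat y(s)-e^{-\beta s/2}J\hat y(-s)\|^2ds\le C\Lambda^{m-\nu}.
\]
By \eqref{G} and Hypothesis \ref{H3}, $s/|\hat g(s)|^2\le C\Lambda^{2b+4}$ for $s_0\le s\le8\Lambda/\beta$. The product of the two bounds is $C/\Lambda$.

For larger $s$ we shift the contour:
\[
\int\zeta(t)e^{ist}K(t)\,\Omega^{1/2}dt=\int\zeta(t+\tfrac{i\beta}4)\,e^{is(t+i\beta/4)}\,\Omega^{1/2}K(t)\,dt .
\]
H\"older's inequality then gives
\begin{equation}\label{uv}
\|\hat y(s)\|\le C\ell^{1/4}e^{\Lambda-\beta s/4}.
\end{equation}
Together these estimates yield
\begin{equation}\label{pos}
\int_{s_0}^\infty s\,\|\hat y(s)\|^2ds\le4\pi s_0e^{-\beta s_0}E+o(1).
\end{equation}

\emph{Negative frequencies.} For real $f\in C_c^\infty$ put $y_f(t)=\zeta(t)f(q(t))\Psi$. By \eqref{heis} and $[q,p]=i$ we have the sum rule
\[
\int s\,\|\hat y_f(s)\|^2ds=-2\pi\int\operatorname{Im}\langle y_f,\dot y_f\rangle\,dt=-\pi\int\zeta(t)^2\|f'(q(t))\Psi\|^2dt .
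\]
Keep $\Psi$ fixed, and let $f\to V'$ and $f'\to V''$ pointwise, with a common polynomial bound. On $s>0$ the integrals converge, since \eqref{uv} holds uniformly in $f$. On $s<0$ we use Fatou's lemma. This gives
\begin{equation}\label{neg}
\int_{-\infty}^0|s|\,\|\hat y(s)\|^2ds\le\int_0^\infty s\,\|\hat y(s)\|^2ds+\pi E_1 .
\end{equation}

Adding \eqref{low}, \eqref{pos} and \eqref{neg}, we obtain
\[
E\le4s_0e^{-\beta s_0}E+C(s_0)(\eta E+C_\eta)+o(1).
\]
We choose first $s_0$ large and then $\eta$ small. It follows that $E\le C$.

\emph{Step 2: Compactness.} Fix $c>0$ such that $\|g1_{|x|>|t|}\|_2\le Ce^{-c|t|}$. By Step 1, \eqref{crude} and averaging over $t_0$, there is a time $|t_0|\le\ell^{1/2}$ with
\[
\int e^{-c|t-t_0|}\|K(t)\Psi\|^2dt\le C .
\]
Replacing $\Psi$ by $e^{-it_0L}\Psi$, we may assume that $t_0=0$. Then \eqref{few} still holds with the limits $\pm\ell$ replaced by $\pm\ell/2$.

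Use \eqref{cloud} with the lower sign for $x>0$ and with the upper sign for $x<0$. Put $g^{(t)}(x)=\operatorname{sgn}(t)\,g(x-t)1_{xt<0}$. In $L^2(\R)\otimes\K$ we obtain
\[
a(\cdot)\Psi=i\int\big(g^{(t)}\otimes K(t)\Psi-\overline{g^{(t)}}\otimes\tilde K(t)\Psi\big)dt+O(\ell^{-1}).
\]
Since $\|g^{(t)}\|_2\le Ce^{-c|t|}$, the Cauchy--Schwarz inequality gives $\langle\Psi,N\Psi\rangle\le C$. For a real finite rank projection $e$ on $L^2(\R)$ it gives
\[
\langle\Psi,d\Gamma(1-e)\Psi\rangle\le C\int e^{c|t|}\|(1-e)g^{(t)}\|_2^2\,dt+O(\ell^{-2}).
\]
The integral tends to $0$ as $e\uparrow1$. So the vectors $\Psi$ are asymptotically as close as we wish to a set with finitely many modes and bounded mean particle number. Hence a subsequence converges in norm.

The limit is a unit vector orthogonal to $\Omega$. By \eqref{few} it is annihilated by $a_-(f)$ for all $f\in C_c^\infty$. But $\mathcal U_-$ is unitary by Theorem \ref{iso}, so the only such vectors are the multiples of $\Omega$. This is a contradiction.
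\end{proof}

\appendix
\section{A Summary of Quoted Results}

\emph{The harmonic oscillator.} By \cite{Ar} and \cite[Theorem 2.1]{K}, the system with $V=0$ is isomorphic to the free gas. In our notation the images of $q$ and $p$ are $\Phi(G)$ and $-\Phi(G')$, where
\[
\hat G(s)=-\frac{2\pi\lambda\hat\rho(s)}{d(-s)},\qquad d(s)=1-s^2+2\pi\lambda^2s\int_\R\frac{\hat\rho(r)^2}{s+i0-r}\,dr .
\]
We have $d(0)=1$ and $\operatorname{Im}d(s)=-2\pi^2\lambda^2s\hat\rho(s)^2$. So $d$ has no real zeros, for any $\lambda\ne0$. The integral is the Fourier--Laplace transform of an exponentially decaying function, and is therefore bounded and analytic in a strip. Hence $|d(s)|$ is comparable to $1+|s|^2$ in a smaller strip. This proves \eqref{G}.

The map $\hat F\mapsto(\hat G/\overline{\hat G})\,\overline{\hat F}$ induces an antilinear automorphism of $\M$ that fixes $q$ and reverses $\alpha^0$. It therefore reverses $\alpha$ and exchanges $\gamma_+$ and $\gamma_-$.

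\emph{The perturbed equilibrium.} The fields fixed by this time reversal make the free gas stochastically positive. Let $V$ be bounded below and polynomially bounded. The results of Klein and Landau \cite{KL}, see also \cite[Section 7]{GJ}, then give the following.

The operator $L_0+V(q)$ is essentially self-adjoint on $D(L_0)\cap D(V(q))$, and $U(r,t)\in\M$. The normalized vector $\Omega=c\,e^{-\beta H/2}\Omega_0$ lies in the natural cone, is cyclic and separating, and defines the KMS state of $\alpha$. It is given by the Feynman--Kac formula. In particular,
\[
\omega(f(q))=\frac{\mathbb E\big[f(X_0)\,e^{-\int_0^\beta V(X_u)du}\big]}{\mathbb E\big[e^{-\int_0^\beta V(X_u)du}\big]}
\]
for a $\beta$-periodic Gaussian process $X$ that does not depend on $V$. Thus $\omega(f(q))\le C\omega_0(f(q))$ for $f\ge0$.

Let $V_M(x)=V(\max(-M,\min(x,M)))$. The last bound is uniform for these truncations. Their KMS vectors converge to $\Omega$ by dominated convergence. Their propagators converge strongly to $U(r,t)$ by essential self-adjointness.

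\emph{Noncommutative $L^r$ spaces.} We refer to \cite{Te}. The space $\K$ is identified with $L^2(\M)$, $J$ is the adjoint, $\Omega$ is positive, and $\Omega^{2/r}$ is a unit vector in $L^r(\M)$. H\"older's inequality holds in these spaces. For self-adjoint $Y$ affiliated with $\M$ and $r=4,8$,
\begin{equation}\label{Lp}
\|Y\Omega^{2/r}\|_r\le\omega(Y^r)^{1/r}.
\end{equation}
Indeed, the three lines theorem gives
\[
\|Y\Omega^{2/r}\|_r^2=\|\Omega^{2/r}Y^2\Omega^{2/r}\|_{r/2}\le\|Y^2\Omega^{4/r}\|_{r/2},
\]
and we iterate.

\end{document}
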